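# Divergence of the Chapman–Enskog expansion for the linearized Boltzmann and Landau equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** McLennan proved in 1965 that the linearized Chapman–Enskog expansion converges for hard spheres. We prove that it diverges for every inverse power potential $r^{-1/s}$, $0<s<1$, and for the Landau–Coulomb operator. More generally, for a kernel with kinetic exponent $\gamma$ and angular order $s$, the expansion converges if and only if $\gamma+2s\ge1$. Below this threshold, the dispersion series of each of the five hydrodynamic modes has exact Gevrey index $(1-\gamma-2s)/2$.

## 1. Introduction

### 1.1 Setting

Let $M(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$ on $\mathbb R^3$. Write
$$(f,g)=\int f\bar g\,M\,dv,\qquad \|f\|^2=(f,f),\qquad \|f\|_r=\|\langle v\rangle^{r/2}f\|,\qquad \langle v\rangle^2=1+|v|^2 .$$
We consider $\partial_tf+v\cdot\nabla_xf+Lf=0$, where $L$ is a linearized collision operator.

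For the Boltzmann operator, put $u=v-v_*$. Let $\vartheta\in(0,\pi/4]$ be half the deflection angle, after the usual symmetrization. Put $c_\vartheta=\cos\vartheta$, $s_\vartheta=\sin\vartheta$ and $t=\tan\vartheta$. For a unit vector $\mathbf e\perp u$, let
$$v'=v_*+c_\vartheta(c_\vartheta u+s_\vartheta|u|\mathbf e),\qquad v_*'=v_*+s_\vartheta(s_\vartheta u-c_\vartheta|u|\mathbf e).$$
Then
$$Lf=\int M_*|u|^\gamma\int(f+f_*-f'-f'_*)\,d\Omega\,dv_*,\qquad d\Omega=b(\vartheta)\,d\mathbf e\,d\vartheta .$$
Here $d\mathbf e$ is the uniform probability measure on the circle, and it is integrated first. We treat three cases.

* **(C) Cutoff Boltzmann.** Here $s=0$ and $-3<\gamma\le1$. The function $b\ge0$ is integrable and bounded below by a positive constant near $\pi/4$.
* **(N) Non-cutoff Boltzmann.** Here $0<s<1$ and $-3<\gamma\le1$. The function $b$ is continuous and positive, and $b(\vartheta)\sim b_0\vartheta^{-1-2s}$ as $\vartheta\to0$, with $b_0>0$.
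* **(L) Landau.** Here $s=1$ and $-3\le\gamma\le1$. With $A(z)=|z|^\gamma(|z|^2I-z\otimes z)$,
$$Lf=-M^{-1}\nabla\cdot\int A(v-v_*)MM_*\,(\nabla f-(\nabla f)_*)\,dv_* .$$

Throughout,
$$\nu=\gamma+2s,\qquad \sigma=\frac{1-\nu}2 .$$
Let $P$ be the orthogonal projection onto $\mathcal N=\operatorname{span}\{1,v_1,v_2,v_3,|v|^2\}$, and let $Q=I-P$.

Put $\kappa=-ik$. A plane wave $e^{ikx_1}f(v)$ evolves with exponential rate $\lambda$ if
$$(L-\kappa v_1+\lambda)f=0. \tag{1.1}$$
The five hydrodynamic modes are the formal solutions
$$\lambda=\sum_{n\ge1}a_n\kappa^n,\qquad f=\sum_{n\ge0}f_n\kappa^n,\qquad (f_n,f_0)=0\quad(n\ge1),$$
with the following leading terms:

* shear: $f_0=v_2$ or $v_3$, and $a_1=0$;
* heat: $f_0=(|v|^2-5)/\sqrt{10}$, and $a_1=0$;
* sound: $f_0=|v|^2/\sqrt{30}\pm v_1/\sqrt2$, and $a_1=\pm\sqrt{5/3}$.

Each $f_n$ has the same symmetry about the $v_1$-axis as $f_0$. Section 3 constructs these series.

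They are the dispersion relations of the linearized Chapman–Enskog expansion. That expansion consists of a formal map $\mathfrak F(\kappa)$ on $\mathcal N$ and a $5\times5$ matrix series $\mathfrak A(\kappa)$, with $P\mathfrak F=I$ and $(\kappa v_1-L)\mathfrak F=\mathfrak F\mathfrak A$. The truncations of $\mathfrak A$ give the linearized Euler, Navier–Stokes, Burnett and higher equations, and the eigenvalues of $\mathfrak A$ are the five series $\lambda$.

In each symmetry class, $\mathfrak A/\kappa$ has simple eigenvalues at $\kappa=0$. So if $\mathfrak A$ converges, each $\lambda$ converges. Conversely, convergence of the five pairs $(\lambda,f)$ gives convergence of $\mathfrak F$ and $\mathfrak A$.

### 1.2 Previous results

Whether the expansion converges is a classical question; see [GK] for its place in Hilbert's sixth problem.

* Grad [Gr] showed that the expansion is asymptotic.
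* McLennan [McL] proved convergence at small wave number for hard spheres. The underlying analytic perturbation theory does not apply to softer cutoff potentials, as noted for example in [BG].
* Ellis and Pinsky [EP] and Yang and Yu [YY] constructed the hydrodynamic eigenvalues for kernels with a spectral gap.
* For the Landau operator, Wang and Wu [WW] proved that the eigenvalues are analytic for $\gamma\ge-1$ and smooth for $-2\le\gamma<-1$. They indicate that analyticity is lost in the latter range, but their spectral lemma asserts only smoothness.
* Divergence is known for relaxation-time models. Santos, Brey and Dufty [SBD] treated nonlinear BGK shear flow. Kogelbauer and Karlin [KK] and Kooshkbaghi [Ko] treated the dispersion series of a one-dimensional linear BGK model, using explicit formulas. See also [GMS] for a relativistic relaxation model.

To my knowledge, divergence of the dispersion series has not previously been proved for a Boltzmann or Landau collision operator.

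### 1.3 Results

Write $x_\pm=\max(\pm x,0)$.

**Theorem.** *In each of the cases (C), (N), (L), the following hold for each of the five modes.*

1. *There is $C$ such that $|a_{n+1}|+\|f_n\|\le C^n n^{\sigma_+n}$ for all $n\ge1$.*
2. *If $\gamma+2s<1$, then*
$$\limsup_{n\to\infty}\frac{\log|a_n|}{n\log n}=\frac{1-\gamma-2s}{2}.$$

*In particular, the linearized Chapman–Enskog expansion has positive radius of convergence if and only if $\gamma+2s\ge1$.*

Convergence for $\gamma+2s\ge1$ is the standard perturbative case. The new content is the range $\gamma+2s<1$, above all the lower bound in part 2.

| Interaction | $\gamma$ | Gevrey index $\sigma$ |
|---|---|---|
| Hard spheres | $1$ | convergent |
| Any softer cutoff kernel | $(-3,1)$ | $(1-\gamma)/2$ |
| Potential $r^{-1/s}$, $0<s<1$ | $1-4s$ | $s$ |
| Maxwell molecules, $r^{-4}$ | $0$ | $1/4$ |
| Landau | $[-3,-1)$ | $-(1+\gamma)/2$ |
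| Landau–Coulomb | $-3$ | $1$ |

Replacing $L$ by $L/\mathrm{Kn}$ replaces $\lambda(\kappa)$ by $\lambda(\mathrm{Kn}\,\kappa)/\mathrm{Kn}$. Divergence therefore occurs at every nonzero Knudsen number and wave number.

**Corollary.** *Let $\gamma+2s<1$. Suppose that for small real $k\ne0$, equation (1.1) has a weak solution $(\Lambda(k),\phi_k)$, with $\phi_k$ in the form domain $\mathcal D$ of Section 2, $\|\phi_k\|=1$ and $|(\phi_k,f_0)|\ge c>0$. Then $\Lambda$ does not extend analytically to $k=0$.*

In particular, the threshold $\gamma=-1$ in [WW] is sharp.

### 1.4 Method

The scheme resembles that of Lin, Wang and Wu [LWW]. They obtain one estimate by separating the fluid and non-fluid parts at long wavelength. They obtain another from the collision operator made coercive by a compactly supported potential. The first gives decay, the second gives regularity, and interpolation gives both.

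Like them, we use a coercive splitting and combine two estimates, but with growth in velocity in place of regularity, and we interpolate in the complex wave number.

1. If the $a_n$ grow too slowly, the truncated fluid mode solves (1.1) with exponentially small error on a relatively large disc in $\kappa$. This information is in the Gaussian norm only (Section 3).
2. The coercive operator $L+\chi$ gives polynomial bounds in $v$, but only in certain directions in $\kappa$ (Section 4).
3. Interpolation shows that $f_n$ grows at most like $|v|^{B+n\theta}$ for some $\theta<1-\gamma$ (Section 6).
4. The highest spherical harmonic of $f_n$ cannot grow so slowly (Section 5).

## 2. The operator in the Gaussian space

The only kinetic estimate we quote is coercivity:
$$(Lf,f)\ge c\|Qf\|_\nu^2,\qquad f\in C_c^\infty. \tag{2.1}$$
See [Mo, Theorem 1.1] for (C), [AMUXY, GS] for (N), and [Gu, Mo] for (L).

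We often use the elementary bounds
$$\int b(\vartheta)\min(1,r^2\vartheta^2)\,d\vartheta\lesssim\langle r\rangle^{2s},\qquad \int M_*^\delta|u|^\gamma\langle u\rangle^{a}dv_*\asymp\langle v\rangle^{\gamma+a}\quad(\delta>0,\ \gamma>-3).\tag{2.2}$$

### 2.1 A splitting

**Boltzmann.** Write $L=L_1+L_2$, where $L_1$ contains $f-f'$ and $L_2$ contains $f_*-f'_*$. Then
$$\mathcal E_1(f):=(L_1f,f)=\tfrac12\iiint MM_*|u|^\gamma|f-f'|^2\,d\Omega\,dv_*dv .$$
The uniform law of a pair of unit vectors at angle $\vartheta$ is symmetric. Polar coordinates therefore give, for $0<\vartheta<\pi/2$,
$$\iint \Psi\big(u,c_\vartheta(c_\vartheta u+s_\vartheta|u|\mathbf e)\big)\,d\mathbf e\,du=c_\vartheta^{-3}\iint \Psi(z+t|z|\mathbf e,z)\,d\mathbf e\,dz, \tag{2.3}$$
with $\mathbf e\perp z$ on the right. This is the change of variables behind the cancellation lemma of [ADVW]. It applies with angle $\vartheta$ to $u\mapsto v'-v_*$ and to $-u\mapsto v'_*-v$. It applies with angle $\pi/2-\vartheta$ to $u\mapsto v'_*-v_*$.

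The second of these maps shows that $L_2$ has the kernel
$$k(v,y)=|v-y|^\gamma\int\Big[M(y)-c_\vartheta^{-3-\gamma}M(y+t|v-y|\mathbf e)\Big]d\Omega,\qquad \mathbf e\perp v-y. \tag{2.4}$$
Let $-G$ be the contribution of the second term on the set $t\langle v-y\rangle>1$, and write $L_2=K-G$. Where $t\langle v-y\rangle\le1$, the circle average of the bracket is $O(t^2\langle v-y\rangle^2M(y)^{3/4})$ by Taylor's formula. Hence the kernel of $K$ and the operator $G$ satisfy
$$|K(v,y)|\lesssim J(v-y)M(y)^{3/4},\qquad |Gf|\le\iint M_*|u|^\gamma\mathbf 1_{t\langle u\rangle>1}|f'_*|\,d\Omega\,dv_*, \tag{2.5}$$
where $J(z)=|z|^\gamma\langle z\rangle^{2s}$.

**Landau.** Put $\bar A=A*M$ and
$$L_1f=-\nabla\cdot(\bar A\nabla f)+\bar Av\cdot\nabla f,\qquad \mathcal E_1(f)=\int\bar A\nabla f\cdot\nabla\bar f\,M\,dv .$$
Both $\bar A$ and $\bar Av=2(|z|^\gamma z)*M$ are Gaussian convolutions of locally integrable homogeneous functions. Thus
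$$|\nabla^j\bar A|\lesssim\langle v\rangle^{\gamma+2-j},\qquad|\nabla^j(\bar Av)|\lesssim\langle v\rangle^{\gamma+1-j},\qquad \bar Av\cdot v\sim2|v|^{\gamma+2}\ \text{ as }|v|\to\infty.\tag{2.6}$$
Integration by parts shows that $L_2=L-L_1$ has the kernel
$$\big[-2(\gamma+3)|v-y|^\gamma+2|v-y|^{\gamma+2}-A(v-y)y\cdot y\big]M(y).$$
For $\gamma=-3$, the first term is replaced by multiplication by $-8\pi M$.

So (2.5) holds with $K=L_2$ and $G=0$, where for $\gamma=-3$ we take $J(z)=|z|^{-1}$. The multiplication operator $-8\pi M$ trivially satisfies all the estimates proved below for $K$. In every case, $J$ is locally integrable and is $O(|z|^\nu)$ at infinity.

### 2.2 Gaussian weights

**Lemma 1.** *Let $g\in C_c^\infty$ be real. Then $|(L_2g,g)|\lesssim\|g\|_\nu^2$. If $\Phi$ is real and smooth, and $|\Phi(v)-\Phi(y)|\le\varepsilon\big||v|^2-|y|^2\big|$ with $\varepsilon\le1/32$, then*
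$$\big|(L(e^{-\Phi}g),e^\Phi g)-(Lg,g)\big|\lesssim\varepsilon\|g\|_\nu^2 .$$

*Proof.* Put $h=|g|M^{1/2}$. Conjugation multiplies the kernel of $L_2$ by $e^{\Phi(v)-\Phi(y)}$, and
$$|e^{\Phi(v)-\Phi(y)}-1|\lesssim\varepsilon\exp\big(\big||v|^2-|y|^2\big|/16\big).$$
For both claims about $L_2$, it therefore suffices to estimate the majorants in (2.5) with this exponential inserted.

For $K$ we get $\iint J(v-y)e^{-c(|v|^2+|y|^2)}h(v)h(y)\,dv\,dy$. This is $O(\|g\|_\nu^2)$ by Schur's test.

For $G$, use $MM_*|gg'_*|=(M_*M')^{1/2}hh'_*$ and $|v|^2-|v_*'|^2=|v'|^2-|v_*|^2$. We get
$$\iiint|u|^\gamma\mathbf 1_{t\langle u\rangle>1}(M_*M')^{1/4}\,hh'_*\,d\Omega\,dv_*dv .$$
The collision symmetry $v\leftrightarrow v'_*$, $v_*\leftrightarrow v'$ and Cauchy–Schwarz allow us to replace $hh'_*$ by $h^2$. Now apply (2.2).

For the Boltzmann $L_1$, the difference to be estimated is
$$-\iiint MM_*|u|^\gamma\big(\cosh(\Phi-\Phi')-1\big)gg'\,d\Omega\,dv_*dv .$$
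We have $MM_*|gg'|=(M_*M'_*)^{1/2}hh'$, $|v|^2-|v'|^2=|v'_*|^2-|v_*|^2$ and $|v'_*-v_*|=s_\vartheta|u|$. So the difference is bounded by
$$C\varepsilon^2\iiint|u|^\gamma\min(1,s_\vartheta^2|u|^2)(M_*M'_*)^{1/4}hh'\,d\Omega\,dv_*dv\lesssim\varepsilon^2\|g\|_\nu^2,$$
again by symmetry and (2.2).

For the Landau $L_1$, the difference is $-\int\bar A\nabla\Phi\cdot\nabla\Phi\,g^2M\,dv$. Since $\nabla\Phi$ is radial and $|\nabla\Phi|\le2\varepsilon|v|$, (2.6) applies. ∎

Let $\mathcal D$ be the completion of $C_c^\infty$ for the norm $\|f\|_{\mathcal D}^2=(Lf,f)+\|f\|_\nu^2$. For $\varphi\in C_c^\infty$, the function $L\varphi$ has polynomial growth. So the form is closable and $\mathcal D$ is a space of functions. We keep the notation $(Lf,g)$ for the closed form and understand equations weakly.

Since $(Lf,f)\le2\mathcal E_1(f)$, Lemma 1 gives
$$\|f\|_{\mathcal D}^2\asymp\mathcal E_1(f)+\|f\|_\nu^2. \tag{2.7}$$
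By truncation and dominated convergence, polynomials belong to $\mathcal D$.

Let $\zeta$ be a smooth function of $|v|^2$, bounded and with bounded derivative in that variable. Then
$$|\zeta(v)-\zeta(v')|\lesssim\langle v_*\rangle\min(1,s_\vartheta|u|).$$
By (2.2), (2.6) and (2.7), multiplication by $\zeta$ is bounded on $\mathcal D$, with norm controlled by those two bounds. In particular, radial cutoffs converge strongly to the identity on $\mathcal D$.

**Lemma 2.** *There is $\varepsilon_0>0$ such that the following holds uniformly for $0\le\varepsilon\le\varepsilon_0$. Suppose $h\perp\mathcal N$ and $\|e^{\varepsilon|v|^2}h\|_{-\nu}<\infty$. Then $Lf=h$ has a unique solution $f\in\mathcal D$ with $Pf=0$, and*
$$\|e^{\varepsilon|v|^2}f\|_\nu\lesssim\|e^{\varepsilon|v|^2}h\|_{-\nu}.$$

*Proof.* We may take $h$ real. The Lax–Milgram theorem and (2.1) give $f$, with $\|f\|_\nu\lesssim\|h\|_{-\nu}$.

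Let $\Phi=\varepsilon|v|^2/(1+\delta|v|^2)$ and $g=e^\Phi f\in\mathcal D$. Then $\|Pg\|_\nu\lesssim\|f\|_\nu$. Lemma 1 extends to $g$ by density. Together with (2.1), it gives
$$c\|g\|_\nu^2\le|(e^\Phi h,g)|+C\varepsilon\|g\|_\nu^2+C\|h\|_{-\nu}^2 .$$
Choose $\varepsilon_0$ small and let $\delta\to0$. ∎

## 3. The formal series

### 3.1 Construction and proof of part 1

Fix a mode and put $W=v_1-a_1$. For heat and sound, work with functions of $(v_1,|v|)$. For shear, we may take $f_0=v_2$ and work with $v_2$ times such functions.

These classes are preserved by $W$ and $P$. They are also preserved by the inverse in Lemma 2, since $L$ commutes with $O(3)$. On the part of $\mathcal N$ in the chosen class, the symmetric operator $PWP$ has kernel $\mathbb Rf_0$.

Equation (1.1) reads
$$Lf_n=Wf_{n-1}-\sum_{j=2}^na_jf_{n-j},\qquad n\ge1. \tag{3.1}$$
The right side is orthogonal to $\mathcal N$ for $n=1$. If it is orthogonal at order $n$, Lemma 2 determines $Qf_n$. Orthogonality at order $n+1$ is then equivalent to
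$$a_{n+1}=(Qf_n,Wf_0),\qquad PWPf_n=-PWQf_n+\sum_{j=2}^{n+1}a_jPf_{n+1-j}. \tag{3.2}$$
This determines $a_{n+1}$ and $Pf_n\perp f_0$ uniquely. All these quantities are real. The next estimate also shows that Lemma 2 applies at each step.

Fix $N$. For $n\le N$ put $\epsilon_n=\varepsilon_0(1-n/(2N))$ and $y_n=\|e^{\epsilon_n|v|^2}f_n\|_\nu$. We have
$$\langle v\rangle^{1-\nu}\lesssim N^{\sigma_+}e^{\varepsilon_0|v|^2/(2N)},\qquad |a_{j+1}|\lesssim y_j .$$
Lemma 2, (3.1) and (3.2) therefore give
$$y_n\le CN^{\sigma_+}\Big(y_{n-1}+\sum_{i=1}^{n-1}y_iy_{n-1-i}\Big)+C\sum_{i=1}^{n-1}y_iy_{n-i}.$$
By induction, for $1\le n\le N$, the number $y_n/(CN^{\sigma_+})^n$ is at most the $n$th Taylor coefficient of the solution of
$$Z=x(y_0+Z)(1+Z)+CZ^2,\qquad Z(0)=0 .$$
This solution is analytic near $x=0$ and does not depend on $N$. Taking $n=N$ gives
$$|a_{n+1}|+\|e^{\varepsilon_0|v|^2/4}f_n\|\le C^nn^{\sigma_+n},\qquad n\ge1. \tag{3.3}$$
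This proves part 1 of the Theorem.

From now on $\nu<1$, so $\sigma>0$. For large $N$, put
$$T=\sqrt N\log N .$$
By (3.1) and (3.3), for each fixed $r$, all large $N$ and all $n\le N$,
$$\big\|\mathbf 1_{|v|>T}(|Qf_n|+|Lf_n|)\big\|_r\le e^{CN\log N-cT^2}\le e^{-2N}. \tag{3.4}$$

### 3.2 The eigenvalue controls the eigenvector

Note that $\sigma>\nu_-/4$.

**Lemma 3.** *Suppose $|a_n|\le C^nn^{\tau n}$ for all $n$, with $\tau>\nu_-/4$. Then there is $C_1$ such that, for large $N$ and $A_N=C_1N^\tau$,*
$$|a_j|\lesssim A_N^{j-2}\quad(2\le j\le2N),\qquad\|f_n\|\le A_N^n\quad(0\le n\le N).$$

*Proof.* The first bound follows from $j^{2\tau}\le C^j$.

For the second we use the identity behind Wigner's $2n+1$ rule. Let $F=\sum_{i<n}\kappa^if_i$ and $\mathcal B=L-\kappa v_1+\lambda(\kappa)$, with $\kappa$ a real formal variable. Since $\mathcal B$ is symmetric and $\mathcal Bf=0$,
$$(\mathcal BF,F)=(\mathcal B(f-F),f-F).$$
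Comparing the coefficients of $\kappa^{2n}$ gives
$$(Lf_n,f_n)=\sum_{i,j<n}a_{2n-i-j}(f_i,f_j)\lesssim\Big(\sum_{i<n}A_N^{n-1-i}\|f_i\|\Big)^2 .$$
By (2.1) and (3.4), $\|Qf_n\|\lesssim1+T^{\nu_-/2}(Lf_n,f_n)^{1/2}$. Also $T^{\nu_-/2}\le A_N$ for large $N$. Estimating $Pf_n$ by (3.2), we obtain
$$\|f_n\|\le C\sum_{i<n}A_N^{n-i}\|f_i\| .$$
Hence $\|f_n\|\le((1+C)A_N)^n$. Enlarge $C_1$. ∎

## 4. A sector estimate with polynomial weight

For large $p$, let $X$ be the Hilbert space with norm
$$\|f\|_X^2=\int|f|^2\langle v\rangle^{\gamma-2p}dv .$$
Dissipativity in polynomial weights modulo a localized term is a familiar tool [GMM]. We need it for polynomially growing $f$, and with any angle larger than $\pi s/2$. This angle determines the Gevrey index.

**Proposition 4.** *Let $\pi s/2<\alpha<\pi/2$ in cases (C) and (N), and let $\alpha=\pi/2$ in case (L). There are $p$, $R_0\ge1$ and $c>0$ such that, with $\chi=R_0\mathbf 1_{|v|\le R_0}$,*
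$$\operatorname{Re}\,e^{i\beta}\int(Lf+\chi f)\bar f\,\langle v\rangle^{-2p}dv\ge c\big(\|f\|_X^2+\|f\|_{\mathcal D}^2\big)$$
*for all $f\in C_c^\infty$ and all $|\beta|\le\pi/2-\alpha$.*

### 4.1 The symbol of collisions with a particle at rest

Let $P_l$ be the Legendre polynomials, and put
$$m(z,l)=\int_0^{\pi/4}b(\vartheta)\big[1-c_\vartheta^{\,z}P_l(c_\vartheta)\big]d\vartheta,\qquad\Xi=|z|+l^2 .$$
For $\operatorname{Re}z\ge1$, the bracket is $O(\min(1,\Xi\vartheta^2))$. Thus $|m|\lesssim\Xi^s$.

**Lemma 5.** *In cases (C) and (N), there are $\xi_0\ge1$ and $c>0$ such that $\operatorname{Re}(e^{i\beta}m(z,l))\ge c\,\Xi^s$ whenever $\operatorname{Re}z\ge\xi_0$, $l\ge0$ and $|\beta|\le\pi/2-\alpha$.*

*Proof.* In case (C), $m\to\int b>0$ uniformly as $\operatorname{Re}z\to\infty$.

In case (N), take any sequence $(z,l)$ with $\operatorname{Re}z\to\infty$. Along a subsequence, $z/\Xi\to\zeta$ and $l^2/\Xi\to2\eta$, where $\operatorname{Re}\zeta\ge0$ and $|\zeta|+2\eta=1$.

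Substitute $\vartheta^2=2x/\Xi$. Laplace's formula
$$P_l(c_\vartheta)=\frac1\pi\int_0^\pi(c_\vartheta+is_\vartheta\cos\phi)^ld\phi$$
shows that $P_l(c_\vartheta)\to J_0(2\sqrt{\eta x})$, where $J_0$ is the Bessel function. By dominated convergence, $\Xi^{-s}m$ tends to a positive multiple of
$$m_0(\zeta,\eta)=\int_0^\infty\big[1-e^{-\zeta x}J_0(2\sqrt{\eta x})\big]x^{-1-s}dx .$$
Clearly $\operatorname{Re}m_0>0$. The lemma therefore follows by contradiction once we prove
$$|\arg m_0|\le\pi s/2. \tag{4.1}$$

If $\eta=0$, then $m_0=\Gamma(1-s)\zeta^s/s$, and (4.1) holds.

Let $\eta>0$. The function $\arg m_0(\cdot,\eta)$ is bounded and harmonic in the right half-plane, and continuous up to the imaginary axis. By the maximum principle and conjugation, it suffices to treat $\zeta=-i\eta/y$ with $y>0$. Expanding $J_0$ gives
$$m_0=-\zeta^s\sum_{j\ge0}\frac{\Gamma(j-s)}{j!^2}\Big(-\frac\eta\zeta\Big)^j,$$
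first for $\operatorname{Re}\zeta>0$ and then for these boundary points by continuity. For $Y>0$ define
$$H(Y)=\frac{Y^{-s}}s+\int_0^Y\frac{1-e^{-ix}}{x^{1+s}}dx=-\sum_{j\ge0}\frac{(-i)^jY^{j-s}}{j!\,(j-s)} .$$
Termwise integration with the beta integral yields
$$m_0(-i\eta/y,\eta)=e^{-i\pi s/2}\frac{\eta^s}{\Gamma(s)}\int_0^1H(yx)(1-x)^{s-1}dx .$$
So it is enough to show that $0\le\arg H\le\pi s$.

We have $\operatorname{Re}H>0$ and $\operatorname{Im}H=\int_0^Yx^{-1-s}\sin x\,dx\ge0$. This settles $s\ge1/2$. For $s<1/2$, write
$$H(Y)=\frac{\Gamma(1-s)}se^{i\pi s/2}+\int_Y^\infty e^{-ix}x^{-1-s}dx .$$
Then
$$-\operatorname{Im}(e^{-i\pi s}H)=\frac{\Gamma(1-s)}s\sin\frac{\pi s}2+\int_Y^\infty\frac{\sin(x+\pi s)}{x^{1+s}}dx .$$
The first term is at least $\sqrt2$. The second has its local minima at $Y=(2j+1)\pi-\pi s\ge\pi/2$. There the alternating series test bounds it below by $-2Y^{-1-s}\ge-4/\pi$. Since $\sqrt2>4/\pi$, we get $\arg H<\pi s$. ∎

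### 4.2 Proof of Proposition 4

Take $p\ge8$, and write $\langle f,g\rangle_p=\int f\bar g\langle v\rangle^{-2p}dv$. In this proof, constants without the subscript $p$ do not depend on $p$.

**Step 1: $L_1$.** We show that, for large $p$,
$$\operatorname{Re}e^{i\beta}\langle L_1f,f\rangle_p\ge c\|f\|_X^2+c_p\mathcal E_1(f)-C_p\|\langle v\rangle^{-1}f\|_X^2. \tag{4.2}$$

In case (L) we have $\beta=0$, and the left side equals
$$\int\bar A\nabla f\cdot\nabla\bar f\,\langle v\rangle^{-2p}dv-\frac12\int|f|^2\,\nabla\cdot\Big[(1-2p\langle v\rangle^{-2})\langle v\rangle^{-2p}\bar Av\Big]dv .$$
By (2.6), the coefficient of $|f|^2$ is at least $(2p-C-o(1))|v|^{\gamma-2p}$ as $|v|\to\infty$. This gives (4.2).

In the Boltzmann cases, fix $v_*$ and use $u$ as the variable. Put
$$\omega=(|u|/\langle v\rangle)^p,\qquad g=\omega f,\qquad d\mathfrak m=|u|^{\gamma-2p}du,\qquad \xi=p-\tfrac{3+\gamma}2 .$$
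Primes denote evaluation at $v'$ with the same $v_*$. Take $p$ so large that $\xi\ge\xi_0$.

The Mellin transform in $|u|$ and the expansion in spherical harmonics diagonalize $g\mapsto\int g'\,d\mathbf e$ on $L^2(d\mathfrak m)$. Its multiplier is $c_\vartheta^{\,z}P_l(c_\vartheta)$, with $\operatorname{Re}z=\xi$. Thus the form
$$I_0=\iint(g-g')\bar g\,d\Omega\,d\mathfrak m$$
has multiplier $m(z,l)$. Since $\iint|g'|^2d\mathbf e\,d\mathfrak m=c_\vartheta^{2\xi}\int|g|^2d\mathfrak m$, we have
$$D:=\iint|g-g'|^2d\Omega\,d\mathfrak m\le2\operatorname{Re}I_0 .$$
Lemma 5 and the bound $|m|\lesssim\Xi^s$ now give
$$\operatorname{Re}e^{i\beta}I_0\ge c\Big(D+\int|g|^2d\mathfrak m\Big). \tag{4.3}$$

Next, $\langle L_1f,f\rangle_p=\int M_*I\,dv_*$, where $I=\iint\omega(f-f')\bar g\,d\Omega\,d\mathfrak m$. Put $\delta=1-\omega/\omega'$. Then
$$\omega(f-f')=g-g'+\delta g',\qquad I-I_0=\iint\big[\delta(g'-g)\bar g+\delta|g|^2\big]d\Omega\,d\mathfrak m. \tag{4.4}$$
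A direct computation gives
$$\frac\omega{\omega'}=\Big(\frac{\langle v'\rangle}{c_\vartheta\langle v\rangle}\Big)^p=(1+x)^{p/2},\qquad x=\frac{2t|u|\,v_*\cdot\mathbf e+t^2\langle v_*\rangle^2}{\langle v\rangle^2}.$$
Here $|x|\lesssim t\langle v_*\rangle^2/\langle v\rangle$, and the term linear in $\mathbf e$ has zero average. Hence
$$|\delta|\le C_p\frac{t\langle v_*\rangle^p}{\langle v\rangle},\qquad\Big|\int\delta\,d\mathbf e\Big|\le C_p\frac{t^2\langle v_*\rangle^p}{\langle v\rangle^2}.$$
By (4.3), (4.4) and Cauchy–Schwarz,
$$\operatorname{Re}e^{i\beta}I\ge\frac c2D+c\int|g|^2d\mathfrak m-C_p\langle v_*\rangle^{2p}\int|g|^2\langle v\rangle^{-2}d\mathfrak m .$$
Integrate against $M_*$ and use (2.2). Finally, the first identity in (4.4) and $M\le C_p\langle v\rangle^{-2p}$ give
$$\mathcal E_1(f)\le C_p\Big(\int M_*D\,dv_*+\|f\|_X^2\Big).$$
This proves (4.2).

**Step 2: $K$.** By (2.5),
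$$|\langle Kf,f\rangle_p|\le C_p\|\langle v\rangle^{-1}f\|_X^2 .$$
Indeed, the relevant kernel on $L^2(dv)$ is bounded by $C_pJ(v-y)M(y)^{1/2}\langle v\rangle^{1-p-\gamma/2}$. Young's inequality applies on $|v-y|\le1$, and the remaining part is Hilbert–Schmidt.

**Step 3: $G$.** In (2.5), apply Cauchy–Schwarz to the factors $s_\vartheta|f|$ and $s_\vartheta^{-1}|f'_*|$. Then use (2.3) with $y=v'_*$. This gives
$$|\langle Gf,f\rangle_p|\le C\|f\|_X\,\|\Theta^{1/2}f\|_X,$$
where
$$\Theta(y)=\langle y\rangle^{-\gamma}\iint M_*|z|^\gamma\,\mathbf 1_{t\langle u\rangle>1}\,s_\vartheta^{-5-\gamma}\Big(\frac{\langle y\rangle}{\langle v\rangle}\Big)^{2p}d\Omega\,dv_* .$$
Here $z=y-v_*$, $u=z+t^{-1}|z|\mathbf e$ and $v=v_*+u$, so that $|u|=|z|/s_\vartheta$.

If $t\langle u\rangle>1$, then $\langle z\rangle\le\sqrt3\,s_\vartheta\langle u\rangle$. Hence $\langle y\rangle/\langle v\rangle\lesssim s_\vartheta\langle v_*\rangle^2$. It follows that $\Theta$ is bounded, and that the contribution of $|v_*|>|y|/20$ tends to zero as $|y|\to\infty$.

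If $|v_*|\le|y|/20$ and $|y|\ge10$, then $|v|\ge0.9|y|/s_\vartheta$. So $\langle y\rangle/\langle v\rangle\le1.2s_\vartheta\le0.85$. Therefore
$$\limsup_{|y|\to\infty}\Theta(y)\le C\int b(\vartheta)s_\vartheta^{-5-\gamma}(1.2s_\vartheta)^{2p}d\vartheta,$$
and the right side tends to $0$ as $p\to\infty$.

Fix $p$ so large that
$$|\langle Gf,f\rangle_p|\le\tfrac c2\|f\|_X^2+C_p\|\langle v\rangle^{-1}f\|_X^2,$$
with $c$ as in (4.2). Since $\cos\beta\ge\sin\alpha>0$, taking $R_0$ large absorbs all the terms $C_p\|\langle v\rangle^{-1}f\|_X^2$. We conclude by (2.7) and $\|f\|_\nu\le C_p\|f\|_X$. ∎

## 5. Growth at large velocity

Let $|f|_R$ denote the norm of $L^2(B_R,dv)$, where $B_R=\{|v|<R\}$.

**Proposition 6.** *Let $\nu<1$. There are no constants $B$ and $\theta<1-\gamma$ such that, for every $n$, $|f_n|_R=O(R^{B+n\theta})$ as $R\to\infty$.*

Since $L$ loses derivatives, we measure growth in a weak sense. Put
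$$[\varphi]_{k,R}=\sum_{j\le k}R^j\|\nabla^j\varphi\|_\infty .$$
For $f\in L^1_{\rm loc}$, write $f\in\mathcal T^r$ if, for some $k$,
$$\Big|\int f\varphi\,dv\Big|\lesssim R^{r+3}[\varphi]_{k,R}\quad\text{for all }R\ge1,\ \varphi\in C_c^\infty(\{R<|v|<4R\}). \tag{5.1}$$
Only large $R$ matters. If $r>-3$, a dyadic partition of unity extends (5.1) to all $\varphi\in C_c^\infty(B_R)$.

**Lemma 7.** *Let $f\in\mathcal D$, with $Lf\in L^1_{\rm loc}$ and $\int|f|\langle v\rangle^{-a}dv<\infty$ for some $a$. If $f\in\mathcal T^r$ with $r>2s$, then $Lf\in\mathcal T^{r+\gamma}$.*

*Proof.* Let $R$ be large and let $\varphi$ be as in (5.1), with $[\varphi]_{k+2,R}=1$. We have $\int(Lf)\varphi\,dv=\int fL^\dagger\varphi\,dv$, where $L^\dagger\varphi=ML(\varphi/M)$ is the transpose of $L$ for Lebesgue measure. We must bound this integral by $CR^{r+\gamma+3}$.

*Landau.* The function $L_1^\dagger\varphi=-\nabla\cdot(\bar A\nabla\varphi+\bar Av\varphi)$ has seminorm $[\,\cdot\,]_{k,R}\lesssim R^\gamma$ by (2.6). By (2.5), $|L_2^\dagger\varphi|\lesssim R^{3+\nu}M^{1/2}$. Since $r>2s$, these bounds suffice.

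*Boltzmann, $L_1$.* By (2.3), with $z=y-v_*$,
$$L_1^\dagger\varphi(y)=\iint M_*|z|^\gamma\big[\varphi(y)-c_\vartheta^{-3-\gamma}\varphi(y+t|z|\mathbf e)\big]d\Omega\,dv_* .$$
The circle average of the bracket is smooth in $(t,z)$ for $z\ne0$. It is even in $t$ and vanishes at $t=0$.

If $|v_*|\le R/10$, this average is supported where $|z|\asymp R$ and $|y|<5R$. Its derivatives of order $j\le k$ in $y$ are $O(t^2R^{-j})$. By (5.1), this part contributes $O(R^{r+\gamma+3})$.

If $|v_*|>R/10$, the average is $O(t^2\langle z\rangle^2)$ and vanishes unless $|z|\le41|v_*|$. This part of $L_1^\dagger\varphi$ is therefore $O(e^{-c(R^2+|y|^2)})$, which is negligible.

*Boltzmann, $L_2$.* In (2.4), set aside the second term on the set $t>1/R$. For $|v|\le4R$ and $t\le1/R$, we have $t|v-y|\le4+|y|/R$. Taylor's formula and (2.2) then bound the remaining kernel by $C|v-y|^\gamma R^{2s}M(y)^{1/4}$. Its contribution is $O(R^{3+\gamma+2s})$.

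By (2.3), the term set aside contributes
$$-\int M_*\int_{t>1/R}b(\vartheta)\int f\psi\,dy\,d\vartheta\,dv_*,\qquad \psi(y)=s_\vartheta^{-3-\gamma}|z|^\gamma\int\varphi(y+t^{-1}|z|\mathbf e)\,d\mathbf e .$$
The region $|v_*|>R/10$ is negligible as before, because $s_\vartheta\gtrsim1/R$.

For $|v_*|\le R/10$, the function $\psi$ is supported in $0.9s_\vartheta R\le|z|\le4.1s_\vartheta R$, and
$$|\nabla^j\psi|\lesssim s_\vartheta^{-3}R^\gamma(s_\vartheta R)^{-j}\qquad(j\le k).$$
Apply (5.1) on the ball of radius $10\langle v_*\rangle s_\vartheta R\ge1$. This gives
$$\Big|\int f\psi\,dy\Big|\lesssim\langle v_*\rangle^{r+3+k}\,s_\vartheta^{\,r}\,R^{r+\gamma+3}.$$
Finally, $\int b\,s_\vartheta^{\,r}\,d\vartheta<\infty$ because $r>2s$. ∎

*Proof of Proposition 6.* Let $\hat v=v/|v|$. In our symmetry class, the spherical harmonics of degree $l$ are the multiples of $Y_l=P_l(\hat v_1)$ for heat and sound, and of $Y_l=\hat v_2P_l'(\hat v_1)$ for shear. The product $\hat v_1Y_l$ is a combination of $Y_{l-1}$ and $Y_{l+1}$, with a nonzero coefficient of $Y_{l+1}$.

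Let $l_0$ be the highest degree in $f_0$. Thus $l_0=0$ for heat and $l_0=1$ otherwise. Elements of $\mathcal N$ have degree at most one. By (3.1) and rotation invariance, $f_n$ has degree at most $n+l_0$.

Let $g_n=h_n(|v|)Y_{n+l_0}\in\mathcal D$ be the component of $f_n$ of that degree. Projecting (3.1) gives
$$Lg_n=d_n|v|\,h_{n-1}(|v|)\,Y_{n+l_0},\qquad d_n\ne0. \tag{5.2}$$
Note that the coefficients $a_j$ have dropped out.

If $|v|h(|v|)Y_l\in\mathcal T^r$, then $h(|v|)Y_{l-1}\in\mathcal T^{r-1}$. To see this, replace a test function $\varphi$ by
$$|v|^{-1}Y_l(\hat v)\int_{S^2}\varphi(|v|w)Y_{l-1}(w)\,dw .$$

Suppose now that $B$ and $\theta$ exist. Then each $g_n$ satisfies the integrability hypothesis of Lemma 7, and $g_n\in\mathcal T^{B+n\theta}$. By (5.2) and Lemma 7,
$$g_j\in\mathcal T^r,\ \ r\ge1+2s\quad\Longrightarrow\quad g_{j-1}\in\mathcal T^{r-(1-\gamma)} .$$
Descending from $j=n$, we get $g_1\in\mathcal T^r$ with
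$$r=\max\{1+2s,\ B+n\theta-(n-1)(1-\gamma)\}.$$
For large $n$ this equals $1+2s$. One more application of Lemma 7 gives $Lg_1\in\mathcal T^{1+\nu}$, where $1+\nu<2$.

However, $h_0$ is a nonzero multiple of $|v|$ or of $|v|^2-5$. By (5.2), $Lg_1$ is then a polynomial of degree two or three, which does not belong to $\mathcal T^{1+\nu}$. ∎

## 6. Interpolation and proof of part 2

The upper bound on the limit superior follows from (3.3). Suppose that it is strict. Then
$$|a_n|\le C^nn^{\tau n}\quad\text{for some }\tau<\sigma .$$
Increase $\tau<\sigma$ so that $\tau>\nu_-/4$. If $\sigma>\gamma_-/4$, arrange also that $\tau>\gamma_-/4$.

Since $2\sigma+2s=1-\gamma$, we can choose $q>0$ with
$$1/q>s,\qquad\theta:=2\tau+2/q<1-\gamma .$$
Choose $\alpha$ as in Proposition 4 with $q\alpha<\pi/2$, and fix the resulting $p$ and $\chi$. Below, $N$ is large, $R=\sqrt N$, and constants do not depend on $N$.

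**Step 1: the truncated fluid mode.** With $A_N$ from Lemma 3, put $\rho=e^{-2}/A_N$ and
$$F(\kappa)=\sum_{n=0}^N\kappa^nf_n,\qquad\mu_N(\kappa)=\sum_{j=2}^Na_j\kappa^j .$$
For $|\kappa|\le\rho$ we have $\|F\|\le2$ and $|\mu_N|\lesssim|\kappa|^2$. By (3.1),
$$(L-\kappa W+\mu_N)F=-\kappa^{N+1}Wf_N+\sum_{\substack{2\le j\le N,\ n\le N\\ j+n>N}}a_j\kappa^{j+n}f_n .$$
Write $\mathbf 1_T=\mathbf 1_{|v|\le T}$. Use this identity and Lemma 3 on $|v|\le T$, and (3.4) on $|v|>T$. We obtain
$$LF+\mathbf 1_T(\mu_N-\kappa W)F=E,\qquad\|E\|_{-\nu}\le e^{-N}. \tag{6.1}$$

**Step 2: two estimates for one equation.** Fix $\kappa$ with $|\kappa|\le\rho$ and $\alpha\le|\arg\kappa|\le\pi-\alpha$. Choose $|\beta|\le\pi/2-\alpha$ so that $e^{i\beta}\kappa$ is imaginary. For $\mu\in\mathbb C$, let
$$\mathcal A_\mu=L+\chi+\mathbf 1_T(\mu-\kappa W).$$
The term $\kappa W$ does not contribute to the real part of the form of $e^{i\beta}\mathcal A_\mu$, in either weight.

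By (2.1) and the equivalence of norms on $\mathcal N$, we have $((L+\chi)g,g)\gtrsim\|g\|_{\mathcal D}^2$. So there is $c_0>0$ such that $e^{i\beta}\mathcal A_\mu$ is uniformly coercive on $\mathcal D$ for $|\mu|\le c_0T^{-\nu_-}$. On this disc, the equation
$$\mathcal A_\mu U(\mu)=\chi F(\kappa)$$
has a unique solution in $\mathcal D$. It is holomorphic in $\mu$, and $\|U(\mu)\|_{\mathcal D}\lesssim1$. Since $M^{-1/2}\lesssim e^{N/4}$ on $B_R$,
$$|U(\mu)|_R\le e^{N}. \tag{6.2}$$

Suppose in addition that $\operatorname{Re}(e^{i\beta}\mu)\ge-c_0T^{-\gamma_-}$. After decreasing $c_0$, Proposition 4 shows that the form
$$\mathfrak b(g,\psi)=\big(\mathcal A_\mu g,\ \psi\langle v\rangle^{-2p}/M\big),\qquad g\in\mathcal D\cap X,\quad\psi\in C_c^\infty,$$
satisfies $|\mathfrak b(\psi,\psi)|\gtrsim\|\psi\|_{\mathcal D\cap X}^2$. It is continuous in $g$ for each $\psi$. Moreover, $|\langle\chi F,\psi\rangle_p|\lesssim\|\psi\|_X$.

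Lions' form of the Lax–Milgram theorem has exactly these hypotheses. It gives $g\in\mathcal D\cap X$ of norm $O(1)$ with $\mathfrak b(g,\psi)=\langle\chi F,\psi\rangle_p$ for all $\psi$. Thus $\mathcal A_\mu g=\chi F$ weakly, and uniqueness in $\mathcal D$ gives $g=U(\mu)$. With $B=p+3$, we conclude that
$$|U(\mu)|_R\le R^B\qquad\text{if }\operatorname{Re}(e^{i\beta}\mu)\ge-c_0T^{-\gamma_-}. \tag{6.3}$$

Since $|\mu_N(\kappa)|\lesssim N^{-2\tau}$ and $\tau>\nu_-/4$, the point $\mu_N(\kappa)$ lies in the disc. By (6.1), $\mathcal A_{\mu_N}(F-U(\mu_N))=E$. Hence
$$|F(\kappa)-U(\mu_N(\kappa))|_R\le1. \tag{6.4}$$

**Step 3: the bound in the good directions.** The function
$$w(\kappa)=\log^+\frac{|F(\kappa)|_R}{2R^B}$$
is continuous and subharmonic, and $w\le N$ on $|\kappa|\le\rho$. We claim that
$$w(\kappa)\lesssim N(|\kappa|/\rho)^q\qquad\text{for }|\kappa|\le\rho,\ \ \alpha\le|\arg\kappa|\le\pi-\alpha. \tag{6.5}$$

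If $\sigma>\gamma_-/4$, then $\tau>\gamma_-/4$, so (6.3) applies at $\mu_N(\kappa)$. By (6.4), $w(\kappa)=0$.

Otherwise $\gamma<0$ and $\gamma+4s\ge2$. Then $s>1/2$, so $q<2$. Also $\nu\ge2-2s\ge0$, so $U$ is holomorphic on the fixed disc $|\mu|\le c_0$.

On that disc, the subharmonic function $\log^+(|U(\mu)|_R/R^B)$ is at most $N$ by (6.2). It vanishes on a half-disc by (6.3). In the other half-disc, the harmonic measure of the semicircle seen from $\mu$ is $O(|\mu|)$. So the function is $O(N|\mu|)$. By (6.4),
$$w(\kappa)\lesssim N|\kappa|^2\le N(|\kappa|/\rho)^q .$$
This proves (6.5).

**Step 4: the remaining directions.** Consider the two sectors $|\arg(\pm\kappa)|\le\alpha$, $|\kappa|\le\rho$. On each of them, $\operatorname{Re}(\pm\kappa/\rho)^q$ is harmonic and at least $\cos(q\alpha)(|\kappa|/\rho)^q$, where $\cos(q\alpha)>0$.

By (6.5) and $w\le N$, we have $w\le CN\operatorname{Re}(\pm\kappa/\rho)^q$ on the boundary of the sector. The maximum principle extends this to the interior. Therefore
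$$w(\kappa)\lesssim N(|\kappa|/\rho)^q\qquad\text{for all }|\kappa|\le\rho .$$

On the circle $|\kappa|=\rho N^{-1/q}$, this gives $|F(\kappa)|_R\lesssim R^B$. By Cauchy's inequality, for each fixed $n$ and all large $N$,
$$|f_n|_R\lesssim R^B\big(N^{1/q}/\rho\big)^n\le C_nR^{B+n\theta},\qquad R=\sqrt N .$$
By monotonicity in $R$, such a bound holds for all large $R$. Since $\theta<1-\gamma$, this contradicts Proposition 6. The Theorem is proved. ∎

*Proof of the Corollary.* Let $F_n$ and $\lambda_n$ be the series truncated at order $n$, evaluated at $\kappa=-ik$. By (3.1) and (3.3),
$$\|(L-\kappa v_1+\lambda_n)F_n\|=O(|k|^{n+1}).$$
Test the equation for $\phi_k$ against $\bar F_n$. This is justified by radial cutoffs and (3.3). We get
$$(\Lambda(k)-\lambda_n)\int\phi_kF_nM\,dv=O(|k|^{n+1}).$$
The integral is bounded away from zero for small $k$. So $\sum a_n(-ik)^n$ is the asymptotic expansion of $\Lambda$ at $0$. If $\Lambda$ were analytic there, this series would converge, contrary to the Theorem. ∎
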